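\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\modp}{\mathrm{mod}(p)}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

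\title[Hypersurfaces modulo $2Q$ without center manifolds]{The singular set of area minimizing hypersurfaces modulo $2Q$: a proof without center manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis, Hirsch, Marchese, Spolaor and Stuvard proved that, for even $p$, the interior singular set of an $m$-dimensional area minimizing hypersurface modulo $p$ is a classical free boundary outside a closed set of dimension at most $m-2$. We give a short proof. Like the known ones, it starts from the excess decay at points of density $p/2$. Unlike them, it needs no center manifold and no analysis of multivalued blow-ups. We prove directly that a frequency function for the deviation of the sheets from their average is almost monotone. At a radius beyond which the deviation does not grow too fast, one minimal graph suffices to differentiate the frequency. A maximum principle in the radial variable then shows that all small radii are of this kind.
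\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of \cite{Fine}, which describes the singular set of a codimension one area minimizing current modulo an even integer. Our notation for currents modulo $p$ is that of \cite{Federer,DHMS}.

\begin{definition}\label{d:min}
Fix an integer $p\ge2$, an open set $\Omega\subset\R^{m+n}$, and a complete $(m+1)$-dimensional submanifold $\Sigma\subset\R^{m+n}$ without boundary, of class $C^{3,\alpha}$ for some $\alpha>0$. An integer rectifiable $m$-current $T$ in $\Sigma$ is \emph{area minimizing} $\modp$ in $\Sigma\cap\Omega$ if $\mass(T)\le\mass(T+W)$ whenever $W$ is an integer rectifiable boundary $\modp$ supported in $\Sigma\cap\Omega$.
\end{definition}

The \emph{interior points} are those of $\Omega\cap\spt^p(T)\setminus\spt^p(\partial T)$. Such a point belongs to $\Reg(T)$ if near it $T$ is congruent $\modp$ to a regular oriented hypersurface with constant multiplicity. Otherwise it belongs to $\Sing(T)$. The model for the top-dimensional part of $\Sing(T)$ is as follows.

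\begin{definition}\label{d:fb}
Let $U$ be open. We call $\Gamma=\Sing(T)\cap U$ a \emph{classical free boundary} if, for some $\kappa>0$:
\begin{itemize}
\item[(i)] $\Gamma$ is an oriented $(m-1)$-dimensional $C^{1,\kappa}$ submanifold of $\Sigma\cap U$;
\item[(ii)] $\Reg(T)\cap U$ is the union of $N\le p$ connected oriented hypersurfaces $\Gamma_i$, each of which has boundary $\Gamma$ in $U$ and is $C^{1,\kappa}$ up to it;
\item[(iii)] for some integers $1\le k_i<p/2$ with $\sum_ik_i=p$, the current $\sum_ik_i\cur{\Gamma_i}$ is congruent to $T$ $\modp$ in $U$ and has boundary $p\cur{\Gamma}$ there.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{Fine}}]\label{t:main}
Let $p=2Q$ and let $T$ be as in Definition \ref{d:min}. There is a relatively closed set $\mathcal S\subset\Sing(T)$, of Hausdorff dimension at most $m-2$ and countable if $m=2$, such that $\Sing(T)$ is a classical free boundary in a neighborhood of each point of $\Sing(T)\setminus\mathcal S$.
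\end{theorem}

The earlier work can be summarized as follows.
\begin{itemize}
\item[(a)] The analogous statement is due to Taylor \cite{Taylor} for $p=3$, $m=2$, and to De Lellis, Hirsch, Marchese, Spolaor and Stuvard \cite{Free} for all odd $p$. White \cite{White79} studied $p=4$. For even $p\ge4$ there is a further difficulty: a singular point may have a flat tangent cone. Minter and Wickramasekera \cite{MW} proved that such a cone is unique and is approached at a power rate. The estimates in a curved ambient space are proved in \cite{Decay}.
\item[(b)] The original proof \cite{Fine} of Theorem \ref{t:main} starts from this decay. It develops a regularity theory for the linearized problem, based on an epiperimetric inequality, and deduces an almost quadratic decay. It then refines the center manifold of \cite{DHMS} and runs Almgren's blow-up argument \cite{Almgren} on it.
\item[(c)] Krummel, Minter and Wickramasekera \cite{KMW} bound the branch set for a wider class of varifolds, starting from \cite{MW}. Their planar frequency function reduces the role of the center manifold, but they still construct one for the points of planar frequency $2$. Finer results, which we do not reprove, are in \cite{Sko,DMS,SSS}.
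\item[(d)] The center manifold has been avoided by Simon and Wickramasekera \cite{SW} for two-valued $C^{1,\alpha}$ graphs, and in \cite{MS,Luchese} for unions of $C^{1,\alpha}$ graphs. These cases do not cover Theorem \ref{t:main}: for $Q\ge3$ the sheets need not continue as $C^1$ graphs across the free boundary.
\end{itemize}

Near a flat singular point, $T$ consists of $Q$ Lipschitz graphs. Their average is too rough for the usual frequency computation, and the center manifold is a smooth substitute for it that works at all scales at once. We instead define the frequency with the rough average, and regularize only to differentiate it at one radius $r$. The solution of a Dirichlet problem on a slightly larger ball does this, provided the separation of the sheets does not grow too fast beyond $r$. The frequency does not depend on this solution, so nothing has to be glued. The growth condition holds at the maximum points of an explicit function of $r$, and the resulting differential inequality shows that this function has no interior maximum near $0$. Hence the condition holds at all small radii.

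Several ingredients come from elsewhere. The frequency function is Almgren's, and its use for the average-free part follows \cite{SW}. We use the version of Garofalo and Lin \cite{GL} for Lipschitz coefficients, with polynomial weights as in \cite{Kukavica}. Approximation by minimal graphs at each scale appears in \cite{Savin,BDF}, and in \cite{OpenAI}, where local fits are glued into a reference disk for a frequency argument. Summing the differences of consecutive approximations is also the mechanism behind the center manifold estimates in \cite{DS}. The choice of radii is in the spirit of Borel's growth lemma \cite{Hayman}. The last step is a form of cone splitting \cite{CN}, followed by a covering argument from \cite{Simon96}. What we believe to be new is the combination of a single comparison graph with the maximum principle in $r$.

\section{Synopsis}\label{s:synopsis}

We write $\bB_r(q)$ for balls in $\R^{m+n}$ and $B_r(x)$ for balls in $\R^m$, $\Theta_T$ for the density, and $\bA$ for the supremum of the second fundamental form of $\Sigma$. The problem is local, so we may take $\bA<\infty$. Recall from \cite{DHMS} that in $\Omega$ the multiplicity of $T$ is at most $Q$ almost everywhere, and that its varifold is stationary in $\Sigma\cap\Omega$ away from $\spt^p(\partial T)$. We assume $m\ge2$; for $m=1$ the computation in Section \ref{s:reduction} shows that there are no flat singular points.

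Besides the classical theory of varifolds, integral currents and elliptic equations, we import Theorems \ref{t:known} and \ref{t:decay} below and nothing else.

\begin{theorem}\label{t:known}
Let $q$ be an interior point.
\begin{itemize}
\item[(i)] If a tangent cone at $q$ is a plane of multiplicity less than $Q$, then $q$ is regular \cite{White86}.
\item[(ii)] If a tangent cone at $q$ is not flat and is translation invariant in $m-1$ independent directions, then $\Theta_T(q)=Q$ and $\Sing(T)$ is a classical free boundary near $q$ \cite[Sections 1.1 and 3]{Free}.
\item[(iii)] The set $\mathcal S^{m-2}$ of interior points at which no tangent cone is translation invariant in $m-1$ independent directions has dimension at most $m-2$. It is countable if $m=2$ \cite{Almgren,White97}.
\end{itemize}
\end{theorem}

In (ii) the strict inequality $k_i<Q$ is automatic. Indeed the conormals of the sheets satisfy $\sum_ik_i\nu_i=0$, so $k_i=Q$ would make the cone flat. For $p=2$ no cone as in (ii) exists.

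Let $\Sing_f(T)$ be the set of singular points with a flat tangent cone. By (i), they have density $Q$. Theorem \ref{t:known} reduces Theorem \ref{t:main} to the next statement.

\begin{theorem}\label{t:flat}
$\Sing_f(T)$ has Hausdorff dimension at most $m-2$, and it is countable if $m=2$.
\end{theorem}

For $Q=1$ this set is empty by Allard's theorem, so we assume $Q\ge2$. Our starting point is the decay theorem, in the following form.

\begin{theorem}[\cite{MW,Decay}]\label{t:decay}
There are $\eps_0,\alpha_0,C>0$, depending only on $m,n,Q$, with the following property. Suppose that $\bB_r(q)\subset\Omega\setminus\spt^p(\partial T)$, $\Theta_T(q)\ge Q$ and $\|T\|(\bB_r(q))\le(Q+\frac14)\omega_mr^m$. Let $\pi\subset T_q\Sigma$ be an $m$-plane with
\[
e:=r^{-1}\sup\{\dist(q'-q,\pi):q'\in\spt(T)\cap\bB_r(q)\}+r\bA\le\eps_0 .
\]
Then, for all $q'\in\spt(T)\cap\bB_{r/4}(q)$:
\begin{itemize}
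\item[(a)] $\dist(q'-q,\pi)\le Ce\,|q'-q|$;
\item[(b)] if $Q\cur{\pi_q}$ is a flat tangent cone at $q$, then $\dist(q'-q,\pi_q)\le Ce\,r^{-\alpha_0}|q'-q|^{1+\alpha_0}$.
\end{itemize}
\end{theorem}

For $\Sigma=\R^{m+1}$ both estimates are contained in \cite[Theorem A]{MW}. For $\Sigma$ of class $C^2$, (b) is \cite[Theorem 1.3]{Decay}. Estimate (a) is the bound on the planar excess at all smaller scales established in \cite[Section 3.1]{Decay}. It is obtained there from $\Theta_T(q)\ge Q$ alone, before flatness is invoked. In both cases Allard's height bound \cite[Lemma 2.4]{Decay} turns the $L^2$ estimate into a pointwise one. From now on we decrease $\alpha$ so that $\alpha\le\alpha_0$ and $\alpha<1$.

\medskip
The first step restates this information in terms of functions.

\begin{definition}
A Lagrangian $L(x,z,P)$, with $x$ in a ball of $\R^m$, $z\in\R$ and $P\in\R^m$, is \emph{admissible} if $L_{PP}$ is uniformly positive definite and $L$ is the sum of a quadratic polynomial in $P$ and a function which, together with each of its $P$-derivatives, is bounded in $C^{2,\alpha}$. A \emph{solution} is a $W^{1,2}$ weak solution of
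\[
\dv L_P(x,\varphi,D\varphi)=L_z(x,\varphi,D\varphi).
\]
A $Q$-tuple $u$ of Lipschitz functions is \emph{stationary} if $\sum_i\int L(x,u_i,Du_i)$ has zero first variation when all the graphs are moved by the flow of any $C^1$ vector field $(\zeta(x),\eta(x,z))$ which vanishes for $x$ outside a compact set.
\end{definition}

Let $\varphi$ be a solution in $B_s(x)$, with $s\le1$ and $s^{-m}\int_{B_s(x)}|D\varphi|^2\le C_0$. The De Giorgi--Nash theorem for $D\varphi$, followed by Schauder estimates \cite{GT}, gives
\begin{equation}\label{e:interior}
|D\varphi|+s|D^2\varphi|+s^{1+\alpha}[D^2\varphi]_\alpha\le C(C_0,L)\qquad\text{in }B_{s/2}(x).
\end{equation}

\begin{proposition}[Graphical representation]\label{p:graph}
Let $q_0\in\Sing_f(T)$. After a dilation, there are coordinates $(x,z)$ on $\Sigma$ centered at $q_0$ in which the varifold of $T$ in $B_1\times(-1,1)$ is the sum of the graphs of Lipschitz functions $u_1\le\dots\le u_Q$. Let $F$ be the set of $x\in B_{1/2}$ over which there is a flat singular point. Then the following hold.
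\begin{itemize}
\item[(G1)] For some admissible $L$, the tuple $u$ is stationary and each $u_i$ is a solution in the open set $\{u_1<u_Q\}$.
\item[(G2)] For a.e.\ $x$, every ball $B_\rho(x)\subset B_1$ and every affine function $\ell$,
\[
|Du_i(x)-D\ell|\le C\Big(\rho^{-1}\max_j\sup_{B_\rho(x)}|u_j-\ell|+\rho\Big).
\]
\item[(G3)] If $y\in F$, then $u_1\not\equiv u_Q$ in every neighborhood of $y$, and there is an affine function $\ell_y$ with
\[
|u_i-\ell_y|\le C|x-y|^{1+\alpha},\qquad|Du_i-D\ell_y|\le C|x-y|^\alpha\qquad\text{a.e.\ in }B_{1/4}(y).
\]
Here $C$ does not depend on $y$.
\end{itemize}
\end{proposition}

The rest of the proof uses only (G1)--(G3). Set
\[
\bar u=\frac1Q\sum_iu_i,\qquad v_i=u_i-\bar u,\qquad A_y=L_{PP}(y,\ell_y(y),D\ell_y).
\]
Quadratic expressions in a $Q$-tuple, such as $|v|^2$ or $v\,Dv$, are always summed over $i$.

\medskip
In the second step we study a fixed point $y\in F$. We replace $u_i(x)$ by $(u_i-\ell_y)(y+A_y^{1/2}x)$ and transform $L$ accordingly. The new Lagrangian is admissible, (G1)--(G3) persist near the origin with new constants, and
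\begin{equation}\label{e:normal}
y=0,\qquad\ell_0=0,\qquad L_{PP}(0,0,0)=\Id .
\end{equation}
A dot will denote $r\frac{d}{dr}$.

\begin{definition}[Frequency function]
Under \eqref{e:normal}, let
\[
A(x)=L_{PP}(x,\bar u,D\bar u),\qquad\mu=\frac{Ax\cdot x}{|x|^2},\qquad Y=\frac{Ax}{\mu},\qquad\Phi(x)=(1-|x|^2)_+^3,
\]
and define
\[
\bH(r)=r^{-m-2}\int\Phi(x/r)\,\mu\,|v|^2,\qquad\bI(r)=1+\frac{\dot\bH(r)}{2\bH(r)} .
\]
\end{definition}

The function $\bH$ is $C^2$ because $\Phi$ is, and (G3) gives $0<\bH(r)\le Cr^{2\alpha}$. Since $r^{m+2}\bH$ is nondecreasing, $\bI+m\ge m/2$. We fix the exponents
\begin{equation}\label{e:exponents}
K=5+\frac{10(m+2)}{\alpha},\qquad\beta=\frac\alpha K,\qquad\gamma=\frac{\alpha^2}{2m+6},
\end{equation}
and a small $r_0$ such that $\bH(s)^{1/K}\le\frac12s^\beta$ for all $s\le r_0$.

\begin{definition}[Good radii]
Let $J(s)=\bH(s)^{1/K}-s^\beta$. A radius $r\le r_0/4$ is \emph{good} if $J(s)\le J(r)$ for all $s\in[r,r_0]$.
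\end{definition}

For small $r$, put $u^r(x)=u(rx)/r$ and $L^r(x,z,P)=L(rx,rz,P)$. These satisfy (G1) and (G2) on $B_4$ with constants independent of $r$, and $|u^r|+|Du^r|\le Cr^\alpha$ there. Each derivative of $L^r$ in $x$ or $z$ carries a factor $r$.

\begin{proposition}[Comparison graph]\label{p:comparison}
If $r$ is good and small enough, then $L^r$ has a solution $\varphi$, of class $C^2$ near $\overline B_1$, such that $f_i=u^r_i-\varphi$ and $w=\bar u^r-\varphi$ satisfy
\begin{gather}
\|\varphi\|_{C^2(B_1)}\le Cr^\gamma,\label{e:C2}\\
\|w\|_{W^{1,2}(B_1)}^2+\|f\|_{W^{1,\infty}(B_1)}\|f\|_{W^{1,2}(B_1)}^2\le Cr^\gamma\,\bH(r).\label{e:super}
\end{gather}
\end{proposition}

With this graph at hand, the usual inner and outer variations apply.

\begin{proposition}[Almost monotonicity]\label{p:monot}
If $r$ is good and small enough, then
\begin{equation}\label{e:monot}
\dot\bI\ge\bW-Cr^\gamma(\bI+m),\qquad\text{where}\quad\bW(r):=\frac{2\int\Phi(x/r)\,\mu\,|Y\cdot Dv-\bI(r)v|^2}{\int\Phi(x/r)\,\mu\,|v|^2}.
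\end{equation}
\end{proposition}

In turn, \eqref{e:monot} forces every small radius to be good. We state the outcome in the original coordinates.

\begin{proposition}[Asymptotic homogeneity]\label{p:homog}
For every $y\in F$ there is a finite $\lambda(y)\ge1+\alpha$ such that
\[
\int_{B_r(y)}|(x-y)\cdot Dv-\lambda(y)v|^2=o\Big(\int_{B_r(y)}|v|^2\Big)\qquad\text{as }r\downarrow0 .
\]
\end{proposition}

For the third step, let $\eps\in(0,1)$ and $j\ge2$, and denote by $F(\lambda,\eps,j)$ the set of $y\in F$ such that
\begin{equation}\label{e:pinched}
\int_{B_r(y)}|(x-y)\cdot Dv-\lambda v|^2\le\eps^2\int_{B_r(y)}|v|^2\qquad\text{for all }r\le1/j .
\end{equation}

\begin{proposition}[Reduction]\label{p:reduction}
For every $\Lambda$ and $\delta\in(0,1)$ there is $\eps>0$ with the following property. Let $S=F(\lambda,\eps,j)$ with $1+\alpha\le\lambda\le\Lambda$. If $y\in S$ and $r\le\min\{\eps,\frac1{3j}\}$, then $S\cap B_r(y)$ lies in the $\delta r$-neighborhood of an $(m-2)$-plane through $y$.
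\end{proposition}

Theorem \ref{t:flat} then follows by covering. We prove Proposition \ref{p:graph} in Section \ref{s:graph}, Proposition \ref{p:comparison} in Section \ref{s:comparison}, and Propositions \ref{p:monot} and \ref{p:homog} in Section \ref{s:monot}. Section \ref{s:conclusion} completes the argument.

\section{Graphical representation}\label{s:graph}

For $\Sigma=\R^{m+1}$, Proposition \ref{p:graph} is essentially \cite[Theorem A]{MW}. We derive it from Theorem \ref{t:decay} in order to cover the ambient manifolds of Definition \ref{d:min}.

\subsection{Proof of Proposition \ref{p:graph}}
Assume that $q_0=0$, that $T_0\Sigma=\R^m\times\R$, and that $\R^m$ supports a tangent cone. The projection onto $T_0\Sigma$ gives the coordinates $(x,z)$. Fix a small $\eps>0$. After a suitable dilation, the following hold in $\bB_{100}$:
\begin{itemize}
\item $\Sigma$ is the graph of a map with $C^{3,\alpha}$ norm at most $\eps$;
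\item $\spt(T)\subset\{|z|\le\eps\}$;
\item $\|T\|(\bB_s(q))\le(Q+\frac14)\omega_ms^m$ for every ball, by the monotonicity formula.
\end{itemize}
Let $Z\subset\overline B_2$ be the set of $x$-coordinates of the points of density at least $Q$. It is closed and contains $0$.

\medskip
\textbf{Step 1: a cone condition.} Let $(y,z_y)$ be such a point, let $\rho\le4$, and let $\ell$ be affine with $|D\ell|\le1$. Suppose that $|z-\ell(x)|\le e\rho$ on the part of $\spt(T)$ over $B_\rho(y)$, with $e$ small. We claim that on the same set
\begin{equation}\label{e:cone}
|z-z_y-D\ell\cdot(x-y)|\le C(e+\eps\rho)\,|x-y| .
\end{equation}
Indeed, the graph of $z_y+D\ell\cdot(x-y)$ is a hypersurface of $\Sigma$ with curvature at most $C\eps$. Apply Theorem \ref{t:decay}(a) with its tangent plane at $(y,z_y)$. This gives \eqref{e:cone} within distance $\rho/4$ of that point, and farther away \eqref{e:cone} follows from the hypothesis. Taking $\ell=0$ and $\rho=4$, we get in particular
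\begin{equation}\label{e:cone0}
|z-z_y|\le C\eps|x-y|\qquad\text{on }\spt(T)\text{ over }B_4(y).
\end{equation}

\textbf{Step 2: the sheets.} Let $x\in B_1\setminus Z$, let $d=\dist(x,Z)$, and let $y\in Z$ be a nearest point. Over $B_d(x)$ all densities are less than $Q$. By Theorem \ref{t:known}, the singular set there is $\mathcal H^{m-1}$-null. Near a regular point the multiplicity is less than $Q$, so $T$ equals, and is not merely congruent to, an oriented hypersurface with constant multiplicity. Thus over $B_d(x)$ the flat chain $\partial T$ has $\mathcal H^{m-1}$-null support, and so it vanishes \cite[4.1.20]{Federer}. In this region $T$ is therefore an area minimizing integral current without boundary.

By \eqref{e:cone0}, Allard's compactness theorem and the constancy theorem, at scale $d$ around $(y,z_y)$ the varifold is close to a horizontal plane with integer multiplicity. This multiplicity is $Q$, because the mass ratios are at most $Q+\frac14$ and the density at $(y,z_y)$ is at least $Q$. The classical theory in codimension one, namely decomposition into boundaries and De Giorgi's theorem \cite[\S37]{Simon83}, now shows that over $B_{d/2}(x)$ the varifold is a sum of $Q$ ordered minimal graphs with slopes at most $C\eps$.

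This defines $u_1\le\dots\le u_Q$ on $B_1\setminus Z$, where $u_1<u_Q$ because the density is less than $Q$. For $y\in Z$ set $u_i(y)=z_y$. By \eqref{e:cone0}, each $u_i$ is $C\eps$-Lipschitz and the graphs cover $\spt(T)$. Over $Z$ the multiplicity is a.e.\ $Q$. Hence the varifold is the sum of the graphs.

\medskip
\textbf{Step 3: proof of (G1)--(G3).} Let $\mathcal A(x,z,P)$ be the area integrand for graphs in these coordinates. It and its $P$-derivatives are $C^{2,\alpha}$, and on $\{|P|\le1\}$ they are $O(\eps)$-close to those of $\sqrt{1+|P|^2}$. Let $\chi$ be a cutoff equal to $1$ on $B_{1/2}\subset\R^{1+m}$ and supported in $B_1$, and put
\[
L=1+\tfrac12|P|^2+\chi(z,P/\kappa)\big(\mathcal A-1-\tfrac12|P|^2\big).
\]
Then $L_{PP}=\Id+O(\kappa^2+\eps\kappa^{-2})$. Choosing first $\kappa$ and then $\eps$ small, $L$ is admissible and agrees with $\mathcal A$ near all values of $(x,u_i,Du_i)$. This gives (G1).

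For (G2), let $e$ be the quantity in parentheses. We may assume that $|D\ell|\le1$ and that $e$ is small, since otherwise the Lipschitz bound suffices. If $B_s(x)\cap Z=\emptyset$ and $\ell'$ is affine, then $L_{PP}:D^2(u_i-\ell')$ is bounded in $B_s(x)$. By \eqref{e:interior} and the linear interior estimates,
\begin{equation}\label{e:grad}
|Du_i(x)-D\ell'|\le C\Big(s^{-1}\sup_{B_s(x)}|u_i-\ell'|+s\Big).
\end{equation}
Let $d=\dist(x,Z)$, with nearest point $y$. If $d\ge\rho/4$, use \eqref{e:grad} with $s=\rho/4$ and $\ell'=\ell$. If $d<\rho/4$, apply \eqref{e:cone} on $B_{\rho/2}(y)$. When $d=0$ this gives (G2) at once. When $d>0$, combine it with \eqref{e:grad} for $s=d$ and $\ell'=z_y+D\ell\cdot(\,\cdot-y)$.

In (G3), the estimate for $u_i-\ell_y$ is Theorem \ref{t:decay}(b). The gradient estimate follows from it and (G2) with $\rho=|x-y|$. Finally, if $u_1\equiv u_Q$ near $y$, then $u_1$ is a solution by stationarity. So $T$ is $Q$ times a regular hypersurface $\modp$ there, and $y\notin F$. \qed

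\subsection{The differences of the sheets}

\begin{lemma}\label{l:diff}
If $s<t$ and $B_t(y)\subset B_1$, then
\begin{equation}\label{e:cacc}
\int_{B_s(y)}|Dv|^2\le\frac C{(t-s)^2}\int_{B_t(y)}|v|^2 .
\end{equation}
If $y\in F$, $r\le\frac14$, $\hat v(x)=v(y+rx)$ and $\psi\in C^1_c(B_1)$, then
\begin{equation}\label{e:outer-v}
\Big|\int A_yD\hat v\cdot D(\psi\hat v)\Big|\le Cr^\alpha\|\psi\|_{C^1}\|\hat v\|^2_{W^{1,2}(B_1)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=u_i-u_j\ge0$ with $i>j$. On $\{g>0\}$ both sheets are solutions, so there
\[
\dv(aDg+bg)=b\cdot Dg+cg .
\]
Here $a,b,c$ are the averages of $L_{PP},L_{Pz},L_{zz}$ over the segment from $(x,u_j,Du_j)$ to $(x,u_i,Du_i)$. Test with $\psi\,(g-\tau)_+$ and let $\tau\downarrow0$. For every compactly supported Lipschitz $\psi$ we obtain
\[
\int(aDg+bg)\cdot D(\psi g)+(b\cdot Dg+cg)\,\psi g=0 .
\]
The square of a cutoff gives \eqref{e:cacc} for $g$. Since $|a-A_y|\le Cr^\alpha$ on $B_r(y)$ by (G3), rescaling gives \eqref{e:outer-v} for $g$. To pass to $v$, note that the sum over $i$ of any quadratic form in $(v_i,Dv_i)$ equals $1/Q$ times the sum of the same form over these differences.
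\end{proof}

The proof of \eqref{e:cacc} uses only (G1). So it applies after the normalization \eqref{e:normal}, and to $u^r$ on $B_4$ uniformly in $r$.

\section{The comparison graph}\label{s:comparison}

We prove Proposition \ref{p:comparison}. Fix a small good radius $r$ and write $u,\bar u,v,L$ for the rescaled objects, keeping the original meaning of $\bH$. Set
\[
\sigma_0=r^{-\beta}\bH(r)^{1/K}\le Cr^\beta,\qquad\tau_\sigma=r^\alpha\sigma^{K-5}\quad\text{for }\sigma\in[\sigma_0,1].
\]
Note that $\tau_{\sigma_0}=\sigma_0^{-5}\bH(r)$. In Steps 1--3, $\sigma$ ranges over $[\sigma_0,1]$.

\medskip
\textbf{Step 1: Dirichlet problems.} Since $r$ is good,
\[
\bH\big((1+3\sigma)r\big)^{1/K}\le r^\beta\big(\sigma_0+(1+3\sigma)^\beta-1\big)\le4r^\beta\sigma .
\]
Moreover $\Phi(x/(1+3\sigma))\ge c\sigma^3$ on $B_{1+2\sigma}$. Together with \eqref{e:cacc}, this yields
\begin{equation}\label{e:v-small}
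\|v\|^2_{W^{1,2}(B_{1+\sigma})}\le C\sigma^{-5}\bH\big((1+3\sigma)r\big)\le C\tau_\sigma .
\end{equation}

Let $\varphi_\sigma$ minimize $\int_{B_{1+\sigma}}L(x,\varphi,D\varphi)$ in $\bar u+W^{1,2}_0(B_{1+\sigma})$. For small $r$ this functional is uniformly convex, by the Poincar\'e inequality and the bound $|L_{Pz}|+|L_{zz}|\le Cr$. Write its first variation as
\[
\mathcal E(\varphi)[\psi]=\int L_P(x,\varphi,D\varphi)\cdot D\psi+L_z(x,\varphi,D\varphi)\,\psi .
\]
Stationarity under vertical fields gives $\sum_i\mathcal E(u_i)=0$. Expand the $C^{1,\alpha}$ functions $L_P$ and $L_z$ at $(x,\bar u,D\bar u)$. The linear terms cancel because $\sum_iv_i=0$, so
\[
|\mathcal E(\bar u)[\psi]|\le C\int(|v|+|Dv|)^{1+\alpha}(|\psi|+|D\psi|).
\]
Take $\psi=\bar u-\varphi_\sigma$ and use $\mathcal E(\varphi_\sigma)=0$ and uniform convexity. This gives
\begin{equation}\label{e:w-small}
\|\bar u-\varphi_\sigma\|^2_{W^{1,2}(B_{1+\sigma})}\le C\int_{B_{1+\sigma}}(|v|+|Dv|)^{2+2\alpha}\le C\tau_\sigma .
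\end{equation}

\textbf{Step 2: a uniform $C^2$ bound.} Since $\tau_\sigma\le\sigma^m$, the average of $|D\varphi_\sigma|^2$ on $B_{\sigma/2}(x)$ is bounded for every $x\in B_{1+\sigma/2}$. Also $\|\varphi_\sigma\|_{L^2}\le Cr^{\alpha/2}$. By \eqref{e:interior},
\[
\|\varphi_\sigma\|_{C^{2,\alpha}(B_{1+\sigma/2})}\le C\sigma^{-2}.
\]
On balls of radius between $1$ and $2$ we have the interpolation inequality
\[
\|g\|_{C^2}\le C\|g\|_{L^2}^\theta\|g\|_{C^{2,\alpha}}^{1-\theta},\qquad\theta=\frac{2\alpha}{m+6}.
\]
For $\sigma>\frac12$ it gives $\|\varphi_\sigma\|_{C^2(B_{1+\sigma/2})}\le Cr^\gamma$. For $\sigma\le\frac12$ we apply it to $\varphi_\sigma-\varphi_{2\sigma}$ and use \eqref{e:w-small}:
\[
\|\varphi_\sigma-\varphi_{2\sigma}\|_{C^2(B_{1+\sigma/2})}\le C\tau_\sigma^{\theta/2}\sigma^{-2}\le Cr^\gamma\sigma .
\]
The last inequality holds because $(K-5)\theta/2\ge3$ and $\alpha\theta/2\ge\gamma$. Summing over $\sigma,2\sigma,4\sigma,\dots$, we conclude that
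\begin{equation}\label{e:C2-sigma}
\|\varphi_\sigma\|_{C^2(B_{1+\sigma/2})}\le Cr^\gamma\qquad\text{for all }\sigma\in[\sigma_0,1].
\end{equation}

\textbf{Step 3: a pointwise bound.} Put $\delta_\sigma=\tau_\sigma^{1/(2m+4)}$. By \eqref{e:exponents}, for small $r$,
\begin{equation}\label{e:delta}
\delta_\sigma\le\sigma/4\qquad\text{and}\qquad\delta_\sigma^\alpha\le r^\gamma\sigma^5 .
\end{equation}
On $B_{1+\sigma/2}$ the function $u_i-\varphi_\sigma$ is bounded by $1$ and is $1$-Lipschitz. Its squared $L^2$ norm is at most $C\tau_\sigma$, by \eqref{e:v-small} and \eqref{e:w-small}. Hence it is bounded by $C\tau_\sigma^{1/(m+2)}=C\delta_\sigma^2$. Apply (G2) at $x\in B_{1+\sigma/4}$, with $\rho=\delta_\sigma$ and with $\ell$ the first-order Taylor polynomial of $\varphi_\sigma$ at $x$. In view of \eqref{e:C2-sigma},
\begin{equation}\label{e:pointwise}
\|u_i-\varphi_\sigma\|_{W^{1,\infty}(B_{1+\sigma/4})}\le C\delta_\sigma .
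\end{equation}

\textbf{Step 4: conclusion.} Let $\varphi=\varphi_{\sigma_0}$ and $\delta=\delta_{\sigma_0}$. Then \eqref{e:C2} is a case of \eqref{e:C2-sigma}. With $\sigma=4\sigma_0$, estimate \eqref{e:pointwise} gives $|v|+|Dv|\le C\delta$ on $B_{1+\sigma_0}$. The first inequality in \eqref{e:w-small} and \eqref{e:v-small} then yield
\[
\|w\|^2_{W^{1,2}(B_1)}\le C\delta^{2\alpha}\tau_{\sigma_0}.
\]
With $\sigma=\sigma_0$, estimates \eqref{e:v-small}, \eqref{e:w-small} and \eqref{e:pointwise} give
\[
\|f\|_{W^{1,\infty}(B_1)}\|f\|^2_{W^{1,2}(B_1)}\le C\delta\,\tau_{\sigma_0}.
\]
By \eqref{e:delta}, both right-hand sides are at most $C\delta^\alpha\sigma_0^{-5}\bH(r)\le Cr^\gamma\bH(r)$. This is \eqref{e:super}. \qed

\section{Almost monotonicity of the frequency function}\label{s:monot}

\subsection{Proof of Proposition \ref{p:monot}}
We rescale by $r$ as in Section \ref{s:comparison}. Let $\Phi_0=\Phi$ and $\Phi_{k+1}=-x\cdot D\Phi_k$ for $k=0,1$, so that $\Phi_0,\Phi_1\ge0$. Define
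\[
H_k=\int\Phi_k\,\mu\,|v|^2,\qquad E_k=\int\Phi_k\,\mu\,v\,(Y\cdot Dv),\qquad G=\int\Phi\,\mu\,|Y\cdot Dv|^2 .
\]
Differentiating the weight in the definition of $\bH$, we find
\begin{equation}\label{e:moments}
\bH=H_0,\qquad2\bI+m=\frac{H_1}{H_0},\qquad2H_0\,\dot\bI=H_2-\frac{H_1^2}{H_0}.
\end{equation}
Write $\omega=r^\gamma$. The symbol $\approx$ will mean equality up to an error $O(\omega(H_0+H_1))$. We claim that
\begin{equation}\label{e:three}
H_1=mH_0+2E_0+O(\omega H_0),\qquad H_2\approx mH_1+2E_1,\qquad E_1\approx mE_0+2G .
\end{equation}

Assume this for the moment. Then $H_2\approx2mH_1-m^2H_0+4G$, and so
\[
H_2-\frac{H_1^2}{H_0}\approx4G-\frac{(H_1-mH_0)^2}{H_0}=4(G-\bI^2H_0).
\]
Moreover $E_0=\bI H_0+O(\omega H_0)$ and $|\bI|H_0\le C(H_0+H_1)$. Therefore
\[
G-\bI^2H_0\approx G-2\bI E_0+\bI^2H_0=\tfrac12H_0\bW .
\]
Now \eqref{e:monot} follows from \eqref{e:moments}. It remains to prove \eqref{e:three}.

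\medskip
\textbf{Step 1: passing to the comparison graph.} Take $\varphi,f,w$ from Proposition \ref{p:comparison}. Let $\tilde A(x)=L_{PP}(x,\varphi,D\varphi)$, and form $\tilde\mu,\tilde Y$ from $\tilde A$ as $\mu,Y$ are formed from $A$. By \eqref{e:normal} and \eqref{e:C2}, on $B_1$,
\begin{equation}\label{e:coeff}
|\tilde A-\Id|+|D\tilde A|+|\tilde\mu-1|+|x||D\tilde\mu|+|D\tilde Y-\Id|\le C\omega .
\end{equation}
We have $|A-\tilde A|\le C\|f\|_{W^{1,\infty}}$. Also $f_i=v_i+w$ with $\sum_iv_i=0$, so a quadratic expression in $f$ equals the same expression in $v$ plus $Q$ times the one in $w$. By \eqref{e:super}, replacing $(v,\mu,Y)$ with $(f,\tilde\mu,\tilde Y)$ changes each of $H_k,E_k,G$ by $O(\omega H_0)$. We make this replacement for the rest of the proof.

Since $\Phi_k$ is radial, $\tilde\mu\,\Phi_{k+1}=-\tilde Ax\cdot D\Phi_k$. Integration by parts gives, for $k=0,1$,
\[
H_{k+1}=\int\Phi_k|f|^2\dv(\tilde Ax)+2E_k=(m+O(\omega))H_k+2E_k .
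\]
These are the first two relations in \eqref{e:three}.

\medskip
\textbf{Step 2: the variations.} The change of variables $z\mapsto z-\varphi(x)$ shows that $f$ is stationary for the Lagrangian
\[
L(x,\varphi+z,D\varphi+P)=l_0(x,z)+l_1(x,z)\cdot P+R(x,z,P),
\]
where
\[
R=\int_0^1(1-t)\,L_{PP}(x,\varphi+z,D\varphi+tP)P\cdot P\,dt .
\]
Let $h=\partial_zl_0-\dv_xl_1$. This is the Euler--Lagrange operator of $L$ applied to $\varphi+z$, so $h(x,0)=0$. Using \eqref{e:C2}, we obtain
\begin{equation}\label{e:R}
\begin{gathered}
|h|\le C\omega|z|,\qquad|R_x|+|R_z|\le C\omega|P|^2,\\
|R-\tfrac12\tilde AP\cdot P|+|P|\,|R_P-\tilde AP|\le C(|z|+|P|)|P|^2 .
\end{gathered}
\end{equation}
Under a field $(\zeta,\eta)$, the first variation of $\int(l_0+l_1\cdot Df_i)$ is $\int h\,(\eta-\zeta\cdot Df_i)$. For smooth functions this is an integration by parts, and for Lipschitz ones it follows by mollification. The fields $(0,\psi(x)z)$ and $(\zeta(x),0)$ therefore give
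\begin{gather}
\sum_i\int R_P\cdot D(\psi f_i)+(R_z+h)\,\psi f_i=0,\label{e:outer}\\
\sum_i\int R\dv\zeta-Df_i\cdot(D\zeta\,R_P)+(R_x-h\,Df_i)\cdot\zeta=0,\label{e:inner}
\end{gather}
with $R$ and $h$ evaluated along $f_i$. By approximation, $\psi$ and $\zeta$ may be any Lipschitz maps supported in $\overline B_1$.

\medskip
\textbf{Step 3: the test functions.} Set $\Psi_0=\frac18(1-|x|^2)_+^4$ and $\Psi_1=2\Psi_0+|x|^2\Phi$. Then $0\le\Psi_k\le C\Phi$ and $D\Psi_k=-x\,\Phi_k$. Let
\[
\mathcal D=\int\Psi_0\,\tilde ADf\cdot Df,\qquad\mathcal B=\int|x|^2\Phi\,\tilde ADf\cdot Df .
\]
In \eqref{e:outer} and \eqref{e:inner}, replacing $R$ by $\frac12\tilde AP\cdot P$ and $R_P$ by $\tilde AP$ costs $O(\omega H_0)$, by \eqref{e:R} and \eqref{e:super}. The same bound holds for the term with $R_z$. Thus \eqref{e:outer} with $\psi=\Psi_0$ and $\psi=\Psi_1$ yields
\begin{equation}\label{e:DE}
E_0\approx\mathcal D,\qquad E_1\approx2\mathcal D+\mathcal B .
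\end{equation}
In particular $\mathcal D\le C(H_0+H_1)$, by the first relation in \eqref{e:three}.

In \eqref{e:inner} take $\zeta=\Psi_0\tilde Y$. Since $\tilde Y\cdot x=|x|^2$, \eqref{e:coeff} gives
\[
D\zeta=\Psi_0\,\Id-\Phi\,\tilde Y\otimes x+O(\omega\Psi_0),\qquad\dv\zeta=m\Psi_0-|x|^2\Phi+O(\omega\Psi_0).
\]
These errors, and the terms with $R_x$ and $h$, contribute at most
\[
C\omega\int\Psi_0(|Df|^2+|f|^2)\le C\omega(H_0+H_1).
\]
As $x\cdot\tilde ADf_i=\tilde\mu\,\tilde Y\cdot Df_i$, we arrive at $\frac12(m\mathcal D-\mathcal B)-\mathcal D+G\approx0$. With \eqref{e:DE}, this gives $E_1\approx m\mathcal D+2G\approx mE_0+2G$, which completes \eqref{e:three}. \qed

\subsection{Proof of Proposition \ref{p:homog}}
We work under the normalization \eqref{e:normal}.

\medskip
\textbf{Step 1: every small radius is good.} Let $r$ be small and let $s$ be a maximum point of $J$ on $[r,r_0]$. Then
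\[
-r^\beta\le J(r)\le J(s)\le-\tfrac12s^\beta,
\]
so $s\le2^{1/\beta}r$. Thus $s$ is small too, and it is good by its choice. Suppose that $s>r$. Then $\dot J(s)=0$ and $\ddot J(s)\le0$. Let $N=2(\bI-1)/K$, so that
\[
\dot J=N\bH^{1/K}-\beta s^\beta,\qquad\ddot J=(N^2+\dot N)\bH^{1/K}-\beta^2s^\beta .
\]
From $\dot J(s)=0$ and $\bH(s)\le Cs^{2\alpha}$ we get $N(s)\ge cs^{-\beta}$, which is large. Proposition \ref{p:monot} then gives $\dot N(s)\ge-CN(s)$. Hence
\[
\ddot J(s)=\beta s^\beta\Big(N+\frac{\dot N}N-\beta\Big)\ge\beta s^\beta\big(cs^{-\beta}-C\big)>0,
\]
a contradiction. So $s=r$, and $r$ is good.

\medskip
\textbf{Step 2: integration.} We now know \eqref{e:monot} for all small $r$. The positive function $e^{Cr^\gamma/\gamma}(\bI+m)$ is therefore nondecreasing. Consequently $\bI$ has a finite limit $\lambda$ at $0$, and $\int_0\bW(r)\,\frac{dr}r<\infty$. Since $\dot\bH/\bH\to2\lambda-2$ and $\bH\le Cr^{2\alpha}$, we have $\lambda\ge1+\alpha$. We also have $\bH(4r)\le C\bH(r)$, so that $M(r)=\int_{B_r}|v|^2$ satisfies
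\begin{equation}\label{e:doubling}
M(2r)\le Cr^{m+2}\bH(4r)\le Cr^{m+2}\bH(r)\le CM(r).
\end{equation}

For each $r$ choose $s=s(r)\in[2r,4r]$ in such a way that $\bW(s)\to0$ as $r\to0$. By \eqref{e:doubling},
\[
\int_{B_r}|Y\cdot Dv-\bI(s)v|^2=o(M(r)).
\]
We may replace $\bI(s)$ by $\lambda$. We may also replace $Y$ by $x$, because $|Y-x|\le C|x|^{1+\alpha}$ by (G3), and $r^2\int_{B_r}|Dv|^2\le CM(r)$ by \eqref{e:cacc} and \eqref{e:doubling}. Finally, undoing the normalization preserves the radial derivative and turns balls into ellipsoids of fixed shape. By \eqref{e:doubling}, the statement for these ellipsoids implies the one for balls. \qed

\section{Conclusion}\label{s:conclusion}

\subsection{Proof of Proposition \ref{p:reduction}}\label{s:reduction}
Constants here may depend on $\Lambda$ and $\delta$, but not on $\eps,\lambda,j,y,r$. For $y\in S$, the positive function $M(r)=\int_{B_r(y)}|v|^2$ satisfies, by \eqref{e:pinched},
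\begin{equation}\label{e:doubling2}
\dot M=mM+2\int_{B_r(y)}v\,\big((x-y)\cdot Dv\big)\le(m+2\Lambda+2)M\qquad\text{for }r\le1/j .
\end{equation}

Suppose that the conclusion fails at $y$ and $r$. Translate and rescale $B_r(y)$ to $B_1$, and multiply $v$ by a constant so that $\int_{B_1}|v|^2=1$. We can choose successively $y_1,\dots,y_{m-1}\in B_1$ in the rescaled copy of $S$, each at distance at least $\delta$ from the linear span of the previous ones. By \eqref{e:doubling2} and \eqref{e:cacc},
\[
\int_{B_{1/2}}|v|^2\ge c,\qquad\int_{B_3}|v|^2+\int_{B_1}|Dv|^2\le C .
\]
Set $y_0=0$. As $B_1\subset B_2(y_k)\subset B_3$, \eqref{e:pinched} gives
\[
(x-y_k)\cdot Dv=\lambda v+O(\eps)\qquad\text{in }L^2(B_1),\quad k=0,\dots,m-1 .
\]
Subtracting, we see that the derivatives of $v$ along the span of the $y_k$ are $O(\eps)$ in $L^2(B_1)$. Let $\nu$ be a unit normal to this span and let $t(x)=\nu\cdot x$. The relation for $k=0$ becomes
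\begin{equation}\label{e:oneD}
t\,Dv=\lambda v\,\nu+O(\eps)\qquad\text{in }L^2(B_1).
\end{equation}

Fix $\chi\in C_c^1(B_1)$ with $\chi\ge0$ and $\chi=1$ on $B_{1/2}$. We use \eqref{e:outer-v} with $\psi=t^2\chi$, then \eqref{e:oneD}, an integration by parts, and \eqref{e:oneD} again:
\begin{align*}
O(r^\alpha)&=\int A_y(t\,Dv)\cdot\big(D(t\chi v)+\chi v\,\nu\big)\\
&=\lambda\int v\,A_y\nu\cdot\big(D(t\chi v)+\chi v\,\nu\big)+O(\eps)\\
&=\lambda\int\chi v\,A_y\nu\cdot(v\,\nu-t\,Dv)+O(\eps)\\
&=\lambda(1-\lambda)\,(A_y\nu\cdot\nu)\int\chi|v|^2+O(\eps).
\end{align*}
Since $\lambda\ge1+\alpha$ and $r\le\eps$, this forces $c\le C\eps^\alpha$, which is false for small $\eps$. \qed

\subsection{Proof of Theorem \ref{t:flat}}
Countably many of the neighborhoods given by Proposition \ref{p:graph} cover $\Sing_f(T)$. In each of them the flat singular points lie on a Lipschitz graph. It therefore suffices to prove the claim for $F_\Lambda=\{y\in F:\lambda(y)<\Lambda\}$, for each integer $\Lambda$.

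Given $\delta$, take $\eps$ from Proposition \ref{p:reduction}. By Proposition \ref{p:homog} and the triangle inequality, $F_\Lambda$ is covered by the countably many sets $S=F(\lambda,\eps,j)$ with $j\ge2$ and $\lambda\in[1+\alpha,\Lambda]$ rational. For $y\in S$ and small $r$, Proposition \ref{p:reduction} shows that $S\cap B_r(y)$ is covered by $C(m)\delta^{2-m}$ balls of radius $\delta r$ centered on $S$. Iterating, it is covered by $(C(m)\delta^{2-m})^k$ balls of radius $\delta^kr$ for every $k$. Hence
\[
\dim_{\mathcal H}F_\Lambda\le m-2+\frac{\log C(m)}{\log(1/\delta)},
\]
and we let $\delta\downarrow0$.

If $m=2$, take $\delta=\frac12$. Then $S\cap B_r(y)\subset B_{r/2}(y)$ for all small $r$, so $y$ is isolated in $S$. Thus each $S$ is countable, and so is $F_\Lambda$. \qed

\subsection{Proof of Theorem \ref{t:main}}
Let $\mathcal S$ be the set of singular points which have no neighborhood in which $\Sing(T)$ is a classical free boundary. It is relatively closed. By Theorem \ref{t:known}(ii), it is contained in $\mathcal S^{m-2}\cup\Sing_f(T)$. Theorem \ref{t:known}(iii) and Theorem \ref{t:flat} show that it has dimension at most $m-2$, and that it is countable if $m=2$. \qed

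\begin{thebibliography}{99}

\bibitem{Almgren} F. J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem{BDF} C. Brena, C. De Lellis and F. Franceschini, \emph{$C^\infty$ rectifiability of stationary integral varifolds}, preprint, 2025.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013).

\bibitem{Fine} C. De Lellis, J. Hirsch, A. Marchese, L. Spolaor and S. Stuvard, \emph{Fine structure of the singular set of area minimizing hypersurfaces modulo $p$}, arXiv:2201.10204.

\bibitem{Decay} C. De Lellis, J. Hirsch, A. Marchese, L. Spolaor and S. Stuvard, \emph{Excess decay for minimizing hypercurrents mod $2Q$}, Nonlinear Anal. 247 (2024), 113606. Numbering as in arXiv:2308.08704.

\bibitem{Free} C. De Lellis, J. Hirsch, A. Marchese, L. Spolaor and S. Stuvard, \emph{Area minimizing hypersurfaces modulo $p$: a geometric free-boundary problem}, J. Funct. Anal. 290 (2026), 111442.

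\bibitem{DHMS} C. De Lellis, J. Hirsch, A. Marchese and S. Stuvard, \emph{Regularity of area minimizing currents mod $p$}, Geom. Funct. Anal. 30 (2020), 1224--1336.

\bibitem{DMS} C. De Lellis, P. Minter and A. Skorobogatova, \emph{Fine structure of singularities in area-minimizing currents mod$(q)$}, arXiv:2403.15889.

\bibitem{DS} C. De Lellis and E. Spadaro, \emph{Regularity of area minimizing currents II: center manifold}, Ann. of Math. 183 (2016).

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hayman} W. K. Hayman, \emph{Meromorphic functions}, Clarendon Press, 1964.

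\bibitem{KMW} B. Krummel, P. Minter and N. Wickramasekera, \emph{A branch set stratification for stationary varifolds with epsilon-regularity}, arXiv:2606.01511.

\bibitem{Kukavica} I. Kukavica, \emph{Quantitative, uniqueness, and vortex degree estimates for solutions of the Ginzburg--Landau equation}, Electron. J. Differential Equations (2000).

\bibitem{Luchese} M. Luchese, \emph{Sheetwise stationarity for stationary unions of $C^{1,\alpha}$ graphs}, arXiv:2611.26148.

\bibitem{MS} P. Minter and S. Stanbury, \emph{Area minimising hypersurfaces mod $p$ do not admit immersed branch points}, arXiv:2603.03100.

\bibitem{MW} P. Minter and N. Wickramasekera, \emph{A structure theory for stable codimension 1 integral varifolds with applications to area minimising hypersurfaces mod $p$}, J. Amer. Math. Soc. 37 (2024).

\bibitem{OpenAI} OpenAI, \emph{Almost-everywhere regularity of stationary integral varifolds} and \emph{A codimension-one bound for the singular set of a stationary integral varifold}, preprints, 2026, github.com/openai/math.

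\bibitem{Savin} O. Savin, \emph{Viscosity solutions and the minimal surface system}, preprint, 2017.

\bibitem{Simon83} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Simon96} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, 1996.

\bibitem{SW} L. Simon and N. Wickramasekera, \emph{A frequency function and singular set bounds for branched minimal immersions}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{Sko} A. Skorobogatova, \emph{Rectifiability of flat singular points for area-minimizing mod$(2Q)$ hypercurrents}, arXiv:2305.03781.

\bibitem{SSS} A. Skorobogatova, L. Spolaor and S. Stuvard, \emph{Structure of two-dimensional mod$(q)$ area-minimizing currents near flat singularities: the codimension one case}, arXiv:2506.17813.

\bibitem{Taylor} J. E. Taylor, \emph{Regularity of the singular sets of two-dimensional area-minimizing flat chains modulo $3$ in $\R^3$}, Invent. Math. 22 (1973).

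\bibitem{White79} B. White, \emph{The structure of minimizing hypersurfaces mod $4$}, Invent. Math. 53 (1979).

\bibitem{White86} B. White, \emph{A regularity theorem for minimizing hypersurfaces modulo $p$}, Proc. Sympos. Pure Math. 44, Amer. Math. Soc., 1986.

\bibitem{White97} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997), 1--35.

\end{thebibliography}

\end{document}
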